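\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\frakm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
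\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Anticanonical curves and global $+$-regularity]{Anticanonical curves and global \texorpdfstring{$+$}{+}-regularity of regular del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Onuki proved that a regular del Pezzo surface over the Witt vectors of an algebraically closed field of odd characteristic is globally $+$-regular whenever its closed fiber is reduced.
We give a short proof that uses neither quasi-$F$-splitting nor a classification of the closed fibers.
It consists in restricting a finite cover to one anticanonical curve and applying the $p$-adic exponential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Curves and surfaces over a discrete valuation ring are always understood in the relative sense, so that a surface has absolute dimension three.

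A normal scheme is globally $+$-regular if its structure sheaf splits off from that of every finite cover.
This condition comes from the work of Bhatt et al.~\cite{BMP23} and Takamatsu--Yoshikawa~\cite{TY23} on the minimal model program in mixed characteristic.
It plays the part that global $F$-regularity plays in characteristic $p$, and in particular it yields a vanishing theorem of Kawamata--Viehweg type~\cite[Corollary~6.12]{BMP23}.
It is hard to verify, because it involves all finite covers at once.
Yoshikawa has established it for many smooth Fano hypersurfaces over unramified bases~\cite{Yos25,Yos26}.
For del Pezzo surfaces, Onuki obtained the following theorem, in which the closed fiber may be nonnormal or reducible.

\begin{maintheorem}[{\cite[Theorem~A]{Onu26}}]\label{main:A}
Let $k$ be an algebraically closed field of characteristic $p>2$, and put $R=W(k)$.
Let $M$ be a regular integral scheme of dimension three, flat and projective over $R$, such that $H^0(M,\sO_M)=R$, the sheaf $\omega_M^{-1}$ is ample, and $M_k$ is reduced.
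Then $M$ is globally $+$-regular.
\end{maintheorem}

The proof in~\cite{Onu26}, which is the only one we know of, first reduces the problem to the quasi-$F$-splitting of $M$, by means of Bhatt's vanishing theorem~\cite{Bha21} and test ideals in mixed characteristic~\cite{BMP24}.
It then goes through the possible closed fibers.
Those with rational double points are covered by~\cite{OTY25}, which depends on the list of such surfaces that are not log liftable.
The others require the classifications of Hidaka--Watanabe~\cite{HW81} and Reid~\cite{Rei94}, a determination of the nonnormal surfaces that can lie in a regular $M$, and a splitting criterion of Miller--Schwede~\cite{MS12}.

The purpose of this paper is to give a direct proof of Theorem~\ref{main:A}.
We deduce it from the following criterion, which places no condition on the closed fiber away from one curve.

\begin{maintheorem}\label{main:B}
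Let $R$ be as in Theorem~\ref{main:A}.
Let $M$ be a normal integral Gorenstein scheme, flat and projective over $R$, whose geometric generic fiber is a smooth del Pezzo surface.
Suppose that some $E\in|-K_M|$ is regular and flat over $R$, with $E_k$ reduced.
Then $M$ is globally $+$-regular.
\end{maintheorem}

Of the results listed above we keep only a special case of Bhatt's theorem: the group $H^1(\sO/p^n)$ of a projective $R$-scheme can be killed by a finite cover (Theorem~\ref{thm:Bhatt}).
This is a deep fact, but it has nothing to do with the Fano condition or with the ramification of the base.
Some input of this kind is to be expected, since for $M=\PP^2_R$ Theorem~\ref{main:A} already contains a case of Heitmann's direct summand theorem~\cite{Hei02}.
Everything else that we use is classical.

\subsection{Idea of the proof of Theorem~\ref{main:A}}
Let $E$ be as in Theorem~\ref{main:B}, and let $\eta$ generate $H^1(E,\sO_E)$.
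Suppose that some finite cover of $M$ does not split.
By duality and Bhatt's theorem, $\eta$ becomes divisible by $p$, up to torsion, on the preimage $D$ of $E$ in a larger cover.

The line bundles $\exp(b\eta)$ parametrize a small neighborhood of the origin in the Jacobian of $E$.
On $D$, the extra factor $p$ makes the exponential converge on a disc that is large enough to contain a nontrivial zero of the logarithm.
This zero is a nontrivial line bundle on the geometric generic fiber of $E$ that becomes trivial on $D$.
No such line bundle exists, because the geometric generic fiber of $M$ is simply connected and $E$ is ample.
This proves Theorem~\ref{main:B}.

It remains to find $E$ when $M$ is as in Theorem~\ref{main:A}.
We show that a general lift of a general anticanonical curve of $M_k$ has the required properties.

Several of these steps have precedents.
Passing from a divisor to the ambient scheme by killing cohomology is the method of~\cite[Section~7]{BMP23} and~\cite{TY23}, and the topology of the generic fiber is used to control finite covers in~\cite{Bha21}.
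Kawakami and Tanaka~\cite{KT24} reduce the quasi-$F$-splitting of smooth del Pezzo varieties to that of elliptic curves, and Ishizuka and Yoshikawa~\cite{IY26} show that smooth elliptic curves over $W(k)$ are perfectoid split.
Our statement on curves (Proposition~\ref{prop:indivisible}) is modeled on a consequence of Raynaud's theorem on finite flat group schemes: for small ramification and semistable reduction, an embedding of abelian varieties remains injective on Lie algebras modulo the maximal ideal (cf.~\cite[Section~7.5]{BLR90} and~\cite[\S1]{Maz78}).
The argument with the exponential lets us allow additive reduction for $E$ and arbitrary singularities for $D$.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} states the results that we quote.
Section~\ref{sec:curves} treats finite covers of a genus one curve over $R$.
Theorem~\ref{main:B} is proved in Section~\ref{sec:criterion}.
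In Section~\ref{sec:main} we construct the divisor $E$ and obtain Theorem~\ref{main:A}.

\section{Preliminaries}\label{sec:prelim}

The following notation is fixed for the whole paper.
\begin{itemize}
\item $k$ is an algebraically closed field of characteristic $p>2$, and $R=W(k)$.
\item $K=R[1/p]$, and $v$ is the valuation on an algebraic closure $\Kbar$ with $v(p)=1$.
\item $Y_A$ is the base change of an $R$-scheme $Y$ to an $R$-algebra $A$.
If $Y$ is Gorenstein, flat and projective over $R$, then $\omega_Y$ is its relative dualizing sheaf.
\item If $V$ is the ring of integers of a finite extension of $K$, then $V\langle T\rangle$ is the $p$-adic completion of $V[T]$.
It is a Noetherian subring of $V[[T]]$, and its elements can be evaluated at $T=1$.
\end{itemize}

\subsection{Finite covers}

\begin{definition}[\cite{BMP23,TY23}]
A normal integral projective $R$-scheme $M$ is \emph{globally $+$-regular} if $\sO_M\to f_*\sO_N$ has an $\sO_M$-linear retraction whenever $f\colon N\to M$ is finite and surjective and $N$ is normal and integral.
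\end{definition}

\begin{theorem}[{\cite[Theorem~1.3~(3)]{Bha21}; see also \cite[Section~3]{BMP23}}]\label{thm:Bhatt}
Let $N$ be an integral flat projective $R$-scheme, and let $n\ge1$.
There is a finite surjective morphism $N'\to N$ such that the pullback map $H^1(N,\sO_N/p^n)\to H^1(N',\sO_{N'}/p^n)$ is zero.
\end{theorem}

\subsection{Elliptic curves}

\begin{theorem}[{\cite[Theorem~9.4.35]{Liu02}, Tate's algorithm \cite[IV.9.4]{Sil94}}]\label{thm:Tate}
Let $E$ be the minimal regular model over $R$ of an elliptic curve with minimal Weierstrass equation $y^2=x^3+a_2x^2+a_4x+a_6$.
\begin{enumerate}
\item The form $dx/2y$ generates $H^0(E,\omega_E)$.
\item If $p\mid a_2$, $p^2\mid a_4$ and $p^3\mid a_6$, then $E_k$ has type $\mathrm{I}_n^*$, $\mathrm{IV}^*$, $\mathrm{III}^*$ or $\mathrm{II}^*$. In particular, it is not reduced.
\end{enumerate}
\end{theorem}

We also recall the basic properties of formal groups~\cite[Chapter~IV]{Sil09}.
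Consider a Weierstrass equation of the above shape over the ring of integers $V$ of a finite extension of $K$.
Near the origin the curve is parametrized by $z\mapsto[z:-1:w(z)]$, where $z=-x/y$ and $w(z)\in z^3V[[z]]$.
The logarithm $\ell(z)=z+\cdots$ is the formal primitive of $dx/2y$.
It converges for $v(z)>0$ and satisfies $\ell([p](z))=p\,\ell(z)$, where $[p](z)=pz+\cdots\in V[[z]]$ is multiplication by $p$.
If the reduction of the equation is smooth or nodal, then the formal group has height $1$ or $2$; that is, $[p](z)$ has Weierstrass degree $p$ or $p^2$.

\subsection{Linear systems on curves}
A \emph{subcurve} is a nonempty closed Cohen--Macaulay subscheme of pure dimension one.
It need not be reduced.
We write $p_a(B)=1-\chi(\sO_B)$.

\begin{theorem}[{\cite[Theorem~1.1]{CFHR99}}]\label{thm:CFHR}
Let $C$ be a projective Cohen--Macaulay curve over $k$, let $L$ be a line bundle on $C$, and let $Z\subset C$ be a finite subscheme.
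If
\[
\deg(L|_B)>2p_a(B)-2+\length(Z\cap B)
\]
for every subcurve $B\subset C$, then $H^0(C,L)\to H^0(Z,L|_Z)$ is surjective.
\end{theorem}

\section{Genus one curves in mixed characteristic}\label{sec:curves}

The goal of this section is Proposition~\ref{prop:indivisible}, which relates divisibility in $H^1(\sO)$ to line bundles in characteristic zero.

\begin{notation}\label{nota:E}
Let $E$ be a regular flat projective $R$-scheme such that $E_K$ is a geometrically connected curve, $\omega_E\cong\sO_E$, and $E_k$ is reduced.
Hensel's lemma provides a section $o$, which makes $E_K$ an elliptic curve.
Since $\omega_E$ is trivial, $E_k$ contains no $(-1)$-curve, so $E$ is the minimal regular model.
Fix a minimal Weierstrass equation
\[
y^2=g(x)=x^3+a_2x^2+a_4x+a_6,
\]
and put $\theta=dx/2y$.

As $E_k$ is reduced and connected, $h^1(\sO_{E_k})=1$, and hence $H^1(E,\sO_E)$ is free of rank one.
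It is dual to $H^0(E,\omega_E)=R\theta$.
Identify $E_K$ with its Jacobian by $Q\mapsto\sO(Q-o)$.
Then $\Lie(E_K)=H^1(E_K,\sO_{E_K})$, and the pairing of tangent vectors with invariant forms is Serre duality up to sign.
Therefore the tangent vector $\eta$ with $\langle\theta,\eta\rangle=1$ is a generator of $H^1(E,\sO_E)$.
\end{notation}

\begin{lemma}\label{lem:roots}
There are roots $e_1,e_2\in\Kbar$ of $g$ with $v(e_1-e_2)\le 7/6$.
\end{lemma}

\begin{proof}
Suppose that the three roots satisfy $v(e_i-e_j)>7/6$ for all $i\ne j$.
After translating $x$ by an element of $R$, we may assume that $v(e_i)>0$ for all $i$.
If $v(e_1)\ge1$, then all roots have valuation at least $1$, which contradicts Theorem~\ref{thm:Tate}~(2).
So $v(e_1)<1$, and the roots have the common valuation $v(a_6)/3\in\{1/3,2/3\}$.
The nonzero terms of
\[
g'(e_1)=3e_1^2+2a_2e_1+a_4
\]
then have distinct valuations modulo $\ZZ$.
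Hence $v(g'(e_1))\le v(3e_1^2)\le 7/3$.
But $g'(e_1)=(e_1-e_2)(e_1-e_3)$ has valuation greater than $7/3$.
\end{proof}

\begin{lemma}\label{lem:disc}
There exist a finite extension $F$ of $K$ with ring of integers $V$ and, setting $A=V\langle T\rangle$, a point $Q\in E(A[1/p])$ with the following properties.
\begin{enumerate}
\item $Q(0)=o$ and $Q(1)\ne o$.
\item The formal primitive $\lambda\in TF[[T]]$ of $Q^*\theta$ satisfies $p\lambda\in cTA$ for some $c\in V$ with $v(c)>1/(p-1)$.
\item $\lambda(1)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We enlarge $F$ as needed during the proof.
Number the roots of $g$ so that $v(e_2-e_1)$ is as small as possible, and choose $u$ with $u^2=e_2-e_1$.
By Lemma~\ref{lem:roots}, $v(u)\le7/12$.
The substitution $x=e_1+u^2x'$, $y=u^3y'$ gives
\[
y'^2=x'(x'-1)(x'-\mu),\qquad \mu=\frac{e_3-e_1}{e_2-e_1}\in V,\qquad \theta=u^{-1}\,\frac{dx'}{2y'}.
\]
This equation has smooth or nodal reduction.
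Let $z$ and $\ell(z)$ be the parameter and the logarithm of its formal group.

The series $[p](z)/z$ has constant term $p$ and Weierstrass degree $p-1$ or $p^2-1$.
It therefore has a zero of valuation at least $1/(p^2-1)$, which is also a zero of $\ell(z)/z$.
Let $z_0\in\Kbar$ be a zero of $\ell(z)/z$ of largest valuation; it exists because there are only finitely many zeros in a closed disc.
The series $\ell(z_0T)/(z_0T)$ converges on the closed unit disc, has constant term $1$, and has no zero of positive valuation.
Its Newton polygon thus has no negative slope, so that $\ell(z_0T)\in z_0TA$.

Let $Q$ be the point with parameter $z=z_0T$.
Then (1) holds, and $\lambda=u^{-1}\ell(z_0T)$ satisfies (3).
Finally, (2) holds with $c=pz_0/u$, since for $p\ge3$ we have
\[
v(c)-\frac1{p-1}\ \ge\ 1+\frac1{p^2-1}-\frac7{12}-\frac1{p-1}\ =\ \frac5{12}-\frac{p}{p^2-1}\ \ge\ \frac5{12}-\frac38\ >\ 0. \qedhere
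\]
\end{proof}

\begin{proposition}\label{prop:indivisible}
Let $h\colon D\to E$ be a finite morphism such that $\Pic(E_{\Kbar})\to\Pic(D_{\Kbar})$ is injective.
Then $h^*\eta$ is not divisible by $p$ in $H^1(D,\sO_D)/(\mathrm{torsion})$.
\end{proposition}

\begin{proof}
Take $A$, $Q$ and $\lambda$ from Lemma~\ref{lem:disc}.
Put $A'=A[1/p]$ and $A'_n=A'/(T^n)=F[T]/(T^n)$, and let $\sP$ be the line bundle $\sO(Q-o)$ on $E_{A'}$.

We first describe $\sP$ near $T=0$.
Given a class $\alpha\in H^1(\sO)$ on a projective $K$-scheme and a nilpotent element $b$ of a $K$-algebra, write $\exp(b\alpha)$ for the line bundle on the base change with transition functions $\exp(b\alpha_{ij})$, where $(\alpha_{ij})$ is a \v{C}ech cocycle for $\alpha$.
Its isomorphism class does not depend on the cocycle, and is compatible with pullback.
The map $b\mapsto\exp(b\eta)$ is a homomorphism from the formal additive group to the formal group of $E_K$, with derivative $\eta$.
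It pulls $\theta$ back to $db$, so it is the inverse of the logarithm attached to $\theta$.
Consequently,
\begin{equation}\label{eq:P}
\sP\cong\exp(\lambda\eta)\quad\text{on $E_{A'_n}$, for every $n\ge1$.}
\end{equation}

Now suppose that $h^*\eta-p\xi$ is torsion for some $\xi\in H^1(D,\sO_D)$.
Represent $\xi$ by a cocycle $(\xi_{ij})$ on an affine open cover of $D$.
By Lemma~\ref{lem:disc}~(2) and the bound $v(m!)\le m/(p-1)$, the elements $(p\lambda)^m/m!$ lie in $T^mA$ and tend to zero $p$-adically.
Hence
\[
\exp(p\lambda\xi_{ij})=\sum_{m\ge0}\frac{(p\lambda)^m}{m!}\,\xi_{ij}^m
\]
is a cocycle of units on the $p$-adic completion of $D_A$.
By Grothendieck's existence theorem~\cite[5.1.4]{EGA3}, $p$-adic completion is an equivalence on line bundles for proper schemes over $A$ or a quotient of $A$.
So this cocycle defines a line bundle $\sG$ on $D_A$, and the restrictions of $\sG$ over $A/(T-1)$ and $A/(T^n)$ can be read off from the cocycle.
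We obtain two facts.
\begin{itemize}
\item $\sG$ is trivial on the fiber $T=1$, because $\lambda(1)=0$.
\item On $D_{A'_n}$ we have $\sG\cong\exp(p\lambda\xi)\cong\exp(\lambda h^*\eta)\cong h^*\sP$ for every $n$, by~\eqref{eq:P}.
\end{itemize}

The Picard functor of the proper $K$-scheme $D_K$ is represented by a $K$-group scheme~\cite[8.2, Theorem~3]{BLR90}, which is necessarily separated.
The bundles $\sG$ and $h^*\sP$ give two morphisms from $\Spec A'$ to this scheme.
By the second fact, the ideal of their equalizer lies in $\bigcap_nT^nA'=0$, so the two morphisms are equal.
Setting $T=1$ and using the first fact, we see that $h^*\sO(Q(1)-o)$ is trivial on $D_{\Kbar}$.
Since $Q(1)\ne o$, this contradicts the hypothesis.
\end{proof}

\section{Anticanonical divisors and global \texorpdfstring{$+$}{+}-regularity}\label{sec:criterion}

The hypothesis of Proposition~\ref{prop:indivisible} is automatic for covers that come from a simply connected surface.
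This is a statement of Lefschetz type, proved by a standard argument with inertia groups; compare~\cite{Nor83,PS00}.

\begin{lemma}\label{lem:Lefschetz}
Let $S$ be a smooth projective surface over $\Kbar$ that is connected and has trivial \'etale fundamental group.
Let $\Gamma\subset S$ be a smooth ample curve, and let $\pi\colon Y\to S$ be finite and surjective.
Then $\Pic(\Gamma)\to\Pic(\pi^{-1}\Gamma)$ is injective.
\end{lemma}

\begin{proof}
We may replace $Y$ by any $Y$-scheme that is finite and surjective over $S$.
So assume that $Y$ is normal, integral, and Galois over $S$ with group $G$.
Put $Z=(\pi^{-1}\Gamma)_{\mathrm{red}}$.
As the support of an ample divisor, $Z$ is connected and meets every curve on $Y$.

Let $I\subset G$ be the subgroup generated by the elements that fix some curve pointwise.
Then $Y/I\to S$ is \'etale in codimension one, hence \'etale by purity of the branch locus, and therefore $I=G$.
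In particular, $G$ is generated by elements that have a fixed point on $Z$.

Let $\sN$ be a line bundle on $\Gamma$ whose pullback to $Z$ has a nowhere vanishing section $t$.
Since $H^0(Z,\sO_Z)=\Kbar$, each element of $G$ multiplies $t$ by a scalar.
An element fixing a point of $Z$ acts trivially on the fiber of $\pi^*\sN$ at that point, so its scalar is $1$.
Thus $t$ is $G$-invariant.
Taking invariants is exact in characteristic zero, so $\sO_S=(\pi_*\sO_Y)^G\to(\pi_*\sO_Z)^G$ is surjective.
Its kernel is the ideal of $\Gamma$, whence $(\pi_*\sO_Z)^G=\sO_\Gamma$.
It follows that $t$ descends to a nowhere vanishing section of $\sN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:B}]
The curve $E_{\Kbar}$ is smooth because $E$ is regular, and connected because it is ample.
Adjunction gives $\omega_E\cong\sO_E$.
Thus $E$ is as in Notation~\ref{nota:E}.
We identify $\omega_M$ with $\sO_M(-E)$, and let $\delta\colon H^1(E,\sO_E)\to H^2(M,\omega_M)$ be the connecting map.
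Let $f\colon N\to M$ be finite and surjective with $N$ normal and integral, and put
\[
D=f^{-1}(E),\qquad \alpha=f^*\delta(\eta)\in H^2(N,f^*\omega_M).
\]

We claim that $\alpha$ is not divisible by $p$ modulo torsion.
Otherwise, $p^{n-1}\alpha$ lies in $p^nH^2(N,f^*\omega_M)$ for some $n\ge1$.
Since $N$ is normal and $D_k$ has codimension two, $p^n$ and a local equation of $D$ form a regular sequence.
Hence
\[
0\to f^*\omega_M/p^n\to\sO_N/p^n\to\sO_D/p^n\to0
\]
is exact.
Its connecting map sends the class of $p^{n-1}f^*\eta$ in $H^1(D,\sO_D/p^n)$ to the class of $p^{n-1}\alpha$, which is zero.
The former class therefore comes from $H^1(N,\sO_N/p^n)$.
Take $N'\to N$ as in Theorem~\ref{thm:Bhatt}, and let $h\colon D'\to E$ be the base change of $N'\to M$ to $E$.
Then $p^{n-1}h^*\eta$ vanishes in
\[
H^1(D',\sO_{D'}/p^n)=H^1(D',\sO_{D'})/p^n,
\]
where the equality holds because the fibers of $D'\to\Spec R$ have dimension one.
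So $h^*\eta$ is divisible by $p$ modulo torsion.
On the other hand, $M_{\Kbar}$ is a smooth rational surface, hence simply connected, and Lemma~\ref{lem:Lefschetz} shows that $\Pic(E_{\Kbar})\to\Pic(D'_{\Kbar})$ is injective.
This contradicts Proposition~\ref{prop:indivisible} and proves the claim.

By the claim, there is an $R$-linear map $\psi\colon H^2(M,f_*f^*\omega_M)\to R$ with $\psi(\alpha)=1$.
By Grothendieck duality, the trace $\tr\colon H^2(M,\omega_M)\to R$ induces an isomorphism
\[
\Hom(\sF,\omega_M)\cong\Hom_R(H^2(M,\sF),R)
\]
for every coherent sheaf $\sF$.
Thus $\psi$ comes from a map $f_*f^*\omega_M\to\omega_M$.
Its composite with $\omega_M\to f_*f^*\omega_M$ is multiplication by some $a\in H^0(M,\sO_M)=R$, and
\[
1=\psi(\alpha)=a\cdot\tr(\delta(\eta)).
\]
So $a$ is a unit.
Tensoring with $\omega_M^{-1}$, we conclude that $\sO_M\to f_*\sO_N$ splits.
\end{proof}

\section{Regular del Pezzo surfaces in mixed characteristic}\label{sec:main}

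We now construct the divisor that Theorem~\ref{main:B} requires.

\begin{setting}\label{set:main}
Let $M$ be as in Theorem~\ref{main:A}.
Put $X=M_k$, $L=\omega_X^{-1}$ and $d=L^2$.
Then $X$ is a connected reduced Gorenstein surface, and $M_{\Kbar}$ is a smooth del Pezzo surface of degree $d$.
By flatness and semicontinuity, $\chi(\sO_X)=1$ and $h^0(X,L)\ge d+1$.
Since $X$ is reduced and connected, $H^0(X,\sO_X)=k$ and $H^0(X,L^{-1})=0$.
Serre duality now gives $H^2(X,\sO_X)=0$, and then
\begin{equation}\label{eq:H1}
H^1(X,\sO_X)=H^1(X,L^{-1})=0.
\end{equation}
By an \emph{anticanonical curve} we mean the zero scheme of a section of $L$ that does not vanish identically on any component of $X$.
\end{setting}

\subsection{Anticanonical curves on the closed fiber}
The properties of $|L|$ established in this subsection are essentially known; see~\cite{HW81} for normal $X$ and~\cite[Corollary~4.10]{Rei94} for nonnormal $X$.
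We prove them directly, so that no classification enters the argument.
The first lemma is a case of Fujita's inequality for the $\Delta$-genus~\cite{Fuj82}.

\begin{lemma}\label{lem:Fujita}
Let $H$ be an ample line bundle on an integral projective surface $Y$ over $k$.
If the members of a subspace $\Lambda\subset H^0(Y,H)$ vanish on a common curve, then $\dim\Lambda\le H^2$.
\end{lemma}

\begin{proof}
We may assume that $m=\dim\Lambda\ge2$.
On a suitable resolution of $Y$, the pullback of $\Lambda$ has a free moving part $P$ and a fixed part $\Phi$, so that $H\sim P+\Phi$.
The common curve gives $H\cdot\Phi>0$, that is, $H^2>H\cdot P$.
It suffices to show that $H\cdot P\ge m-1$.

The moving part defines a morphism to $\PP^{m-1}$ with nondegenerate image.
If the image is a curve, its degree is at least $m-1$.
A general member then contains at least $m-1$ distinct fibers, each of positive $H$-degree, so $H\cdot P\ge m-1$.
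If the image is a surface, then $P^2\ge m-2>0$.
The Hodge index theorem gives $(H\cdot P)^2\ge H^2P^2>(H\cdot P)P^2$, and so $H\cdot P>m-2$.
\end{proof}

\begin{lemma}\label{lem:exists}
There exists an anticanonical curve on $X$.
\end{lemma}

\begin{proof}
Let $X_1$ be any component of $X$.
The components are Cartier divisors on the regular scheme $M$, so any two that meet do so along a curve.
As $X$ is connected, we can order them as $X_1,\dots,X_r$ so that each $X_i$ with $i\ge2$ shares a curve with an earlier one.
Let $\Lambda_i\subset H^0(X,L)$ be the space of sections vanishing on $X_1\cup\dots\cup X_i$.
Then $\Lambda_r=0$, and Lemma~\ref{lem:Fujita} applies to $\Lambda_{i-1}/\Lambda_i\subset H^0(X_i,L|_{X_i})$.
Hence
\[
\dim\Lambda_1\le\sum_{i\ge2}(L|_{X_i})^2<d<h^0(X,L).
\]
Thus a general section of $L$ does not vanish identically on $X_1$.
\end{proof}

\begin{lemma}\label{lem:system}
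Let $C$ be an anticanonical curve.
\begin{enumerate}
\item $\omega_C\cong\sO_C$, $p_a(C)=1$, and $H^0(X,L)\to H^0(C,L|_C)$ is surjective.
\item $C$ is integral if $d=1$. The bundle $L|_C$ is globally generated if $d\ge2$, and very ample if $d\ge3$.
\item $H^1(X,L)=0$ and $h^0(X,L)=d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:H1}, $H^0(C,\sO_C)=k$ and the restriction map is surjective.
Together with adjunction, this gives (1).

If $d=1$, the Cohen--Macaulay curve $C$ has degree one, so it is integral.
In general, let $B\subsetneq C$ be a subcurve.
Then $H^1(B,\sO_B)$ is dual to $\Hom(\sO_B,\sO_C)$, the space of global functions on $C$ that are killed by the ideal of $B$.
This space is zero, so $p_a(B)\le0$.
Theorem~\ref{thm:CFHR} therefore applies to every $Z\subset C$ of length at most $\min\{2,d-1\}$, which proves (2).

Next, $H^0(C,L^{-1}|_C)=0$.
For $d=1$ this holds because $C$ is integral.
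For $d\ge2$, a general section of $L|_C$ is a nonzerodivisor that vanishes somewhere, and multiplication by it embeds $H^0(C,L^{-1}|_C)$ in a proper subspace of $H^0(C,\sO_C)=k$.
By duality and Riemann--Roch, $H^1(C,L|_C)=0$ and $h^0(C,L|_C)=d$.
Now (3) follows from~\eqref{eq:H1}.
\end{proof}

\begin{proposition}\label{prop:planar}
There is a reduced anticanonical curve that has embedding dimension at most two at every point and is smooth at the base points of $|L|$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:system}.
If $d=1$, any anticanonical curve $C$ is an integral Gorenstein curve of arithmetic genus one, hence a plane cubic.
The base scheme of $|L|$ is a Cartier divisor of degree one on $C$, so it is a smooth point of $C$.

If $d\ge2$, then $|L|$ has no base points and defines a finite morphism $\varphi\colon X\to\PP^d$.
For $d=2$, the morphism $\varphi$ is flat of degree two, since $X$ is Cohen--Macaulay.
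It is generically \'etale, since $X$ is reduced and $p\ne2$.
The preimage of a general line is a flat, generically \'etale double cover of $\PP^1$, and so it has the required properties.

Let $d\ge3$.
A general hyperplane through any given point of $\PP^d$ pulls back to an anticanonical curve, on which $\varphi$ is a closed immersion.
So every closed fiber of $\varphi$ has length at most one, and $\varphi$ is a closed immersion.
Write $X$ as a finite disjoint union of smooth locally closed subvarieties, and take a hyperplane transversal to all of them, by Bertini's theorem.
The resulting curve $C$ is generically smooth and Cohen--Macaulay, hence reduced.
At each point of $C$ the hyperplane does not contain the Zariski tangent space of $X$, which has dimension at most three because $M$ is regular.
Thus $C$ has embedding dimension at most two.
\end{proof}

\subsection{Proof of Theorem~\ref{main:A}}

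\begin{proof}[Proof of Theorem~\ref{main:A}]
Let $C$ be the curve given by Proposition~\ref{prop:planar}.
Since $H^1(X,L)=0$, every section of $L$ lifts to $M$.
We can therefore choose $s,t\in H^0(M,\omega_M^{-1})$ such that $s|_X$ defines $C$ and $t$ vanishes at none of the finitely many singular points of $C$.
For $a\in R$, the divisor
\[
E_a=(s+apt=0)\in|-K_M|
\]
is flat over $R$ with closed fiber $C$.
In particular, it is regular at the smooth points of $C$.

Let $x$ be a singular point of $C$, and let $\frakm$ be the maximal ideal of $\sO_{M,x}$.
This ring is regular of dimension three, whereas its quotient $\sO_{C,x}=\sO_{M,x}/(s/t,\,p)$ has embedding dimension at most two.
So $s/t$ and $p$ do not both lie in $\frakm^2$.
It follows that the local equation $s/t+ap$ of $E_a$ lies in $\frakm^2$ for at most one residue class of $a$ modulo $p$.

As $k$ is infinite, some $E_a$ is regular at all closed points of $C$.
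These are all the closed points of $E_a$, so $E_a$ is regular.
By Theorem~\ref{main:B}, $M$ is globally $+$-regular.
\end{proof}

\end{document}
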